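\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[skip=5pt,indent=0pt]{parskip}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp Central-Cut Contraction from Hadamard's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $w(K)$ denote the largest volume of an ellipsoid inside a convex body
$K\subset\mathbb R^n$. Zhou recently showed that a cut through the center of
the maximizing ellipsoid multiplies $w$ by at most
\[
R_1=\frac12,\qquad
R_n=\frac12\left(\frac n{n-1}\right)^{(n-1)/2}\quad(n\ge2),
\]
and that this factor is attained for each $n$. We give a short proof that
treats all $n\ge2$ at once. If an inscribed ellipsoid has the John center on
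its boundary, the John contacts lie in a paraboloid. On this paraboloid an
explicit sum of squares is bounded by the exponential of an affine function,
and Hadamard's inequality for the contacts then gives exactly $R_n$. The
argument also identifies the equality cases and contains Khachiyan's
conjectured bound $\sqrt e/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K\subset\mathbb R^n$ be a convex body, that is, a compact convex set
with interior points. Among the ellipsoids contained in $K$ exactly one has
the largest volume. This is the John ellipsoid $J(K)$
\cite{John1948,Ball1992}. We write $c(K)$ for its center and
\begin{equation}\label{eq:w}
w(K)=\operatorname{vol}J(K).
\end{equation}
A \emph{central cut} replaces $K$ by $K\cap H$, where $H$ is a closed
halfspace with $c(K)\in\partial H$. The largest fraction of $w(K)$ that can
survive a central cut was determined by Zhou \cite{Zhou2026}. The purpose of
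this paper is to obtain that fraction by a short elementary argument.

\subsection{Main results}\label{sec:results}

Both results below are due to Zhou. Our contribution is their proof.

\paragraph{Sharp contraction.} Define
\begin{equation}\label{eq:Rn}
R_1=\frac12,\qquad
R_n=\frac12\left(\frac n{n-1}\right)^{(n-1)/2}\quad(n\ge2),
\end{equation}
and note that $R_n<\sqrt e/2<1$.

\begin{theorem}[{sharp contraction \cite[Theorem 1]{Zhou2026}}]\label{thm-sharp}
For $n\ge1$, every central cut of a convex body $K\subset\mathbb R^n$
satisfies
\begin{equation}\label{eq:main}
w(K\cap H)\le R_nw(K).
\end{equation}
For each $n$, equality holds for some body and some central cut.
\end{theorem}

The proof has three steps. We move a candidate ellipsoid toward $J(K)$,
without losing volume, until its boundary passes through $c(K)$. Its support
constraints then place the John contacts in a paraboloid, and an inequality
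in one variable bounds their lengths under an explicit affine map.
Hadamard's inequality multiplies these bounds, and the product does not
depend on the contacts because they are balanced. Apart from textbook facts,
only John's theorem is used without proof.

\paragraph{Equality.} The inequality in one variable is strict except at two
points. Theorem~\ref{thm-equality} deduces from this that, once $J(K)$ and
the cut are fixed, only one ellipsoid can attain the bound, and that the
contacts then lie at a pole and on one latitude.

\paragraph{Organization.}
Section~\ref{sec:prelim} recalls John's theorem and proves the form of
Hadamard's inequality that we need. Section~\ref{sec:proof} proves
Theorem~\ref{thm-sharp}, the main step being Proposition~\ref{prop-boundary}.
Section~\ref{sec:equality} treats equality, and Section~\ref{sec:conclusion}
concludes.

\subsection{Related work}\label{sec:related}

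Central cuts are the steps of the method of inscribed ellipsoids of Tarasov,
Khachiyan, and Erlikh \cite{TKE1988}. That paper proves a contraction factor
independent of $n$ and gives cones for which the ratio tends to $\sqrt e/2$.
Khachiyan \cite{Khachiyan1990} conjectured that this limit is the best uniform
factor. Zhou, Zou, and Liu \cite{ZZL2026} confirmed the conjecture, using two
intermediate ellipsoids and a rank-one estimate for traces of fractional
matrix powers. Like them, we use the cut only through the fact that $c(K)$ is
not an interior point of the new ellipsoid.

Zhou's proof of Theorem~\ref{thm-sharp} \cite{Zhou2026} is the closest earlier
work and the only earlier proof that we know. It builds a dual certificate
from the contacts by a Lorentz transformation and a polar decomposition. The
determinant of the certificate is then estimated in three cases: by comparing
an interpolation remainder with an explicit integral for $n\ge4$, by a block
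Gram inequality for $n=2$, and by further coupling and polynomial inequalities
for $n=3$. The proof below needs neither the certificate nor these estimates.

Several of our ingredients are borrowed. Lemma~\ref{lem-hadamard} is a
standard form of the determinant inequality behind the geometric
Brascamp--Lieb inequality \cite{Ball1989,Barthe1998}. Lifting the contacts to
$\mathbb R^{n+1}$, and using their balance to collapse a product of
exponentials, are devices from Ball's proof of the reverse isoperimetric
inequality \cite{Ball1991}. The case $n\ge4$ of \cite{Zhou2026} also uses this
lift and a dual form of the determinant inequality, and it interpolates a
logarithm by a quadratic with one simple and one double node.
Lemma~\ref{lem-scalar} has the same pattern of nodes. What differs is that we
apply these tools to the unknown ellipsoid, and measure the contacts along
its center instead of along the cut normal. The interpolation error then has
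the favorable sign and need not be estimated.

\section{Preliminaries}\label{sec:prelim}

In dimension one, $K=J(K)$ is an interval and a central cut halves it, which
proves Theorem~\ref{thm-sharp} for $n=1$. From now on let $n\ge2$, and put
\begin{equation}\label{eq:parameters}
b=\frac1n,\qquad \theta=1+b,\qquad\text{so that}\qquad
R_n^{-2}=4(1-b)^{n-1}.
\end{equation}

\subsection{Ellipsoids and John frames}\label{sec:john}

Let $B_2^n$ be the Euclidean unit ball. Every ellipsoid has the form
$\mathcal E(c,A)=c+AB_2^n$ with $A$ symmetric positive definite. Its volume is
$\det A\cdot\operatorname{vol}B_2^n$, and
\begin{equation}\label{eq:support}
\max_{p\in\mathcal E(c,A)}u^Tp=u^Tc+\|Au\|.
\end{equation}

A \emph{John frame} is a finite family of unit vectors $u_i\in\mathbb R^n$
with weights $\lambda_i>0$ such that
\begin{equation}\label{eq:john}
\sum_i\lambda_iu_i=0,\qquad \sum_i\lambda_iu_iu_i^T=I,
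\qquad\text{and hence}\qquad \sum_i\lambda_i=n.
\end{equation}
It \emph{supports} $K$ if $u_i^Tp\le1$ for all $i$ and all $p\in K$.

\begin{lemma}[{John's theorem \cite{John1948,Ball1992}}]\label{lem-john}
A convex body $K\supseteq B_2^n$ has $J(K)=B_2^n$ if and only if some John
frame supports it.
\end{lemma}

\subsection{Hadamard's inequality for a frame}\label{sec:hadamard}

The next lemma bounds a determinant by the lengths of the images of the lifted
contacts $(1,u_i)$.

\begin{lemma}[{lifted Hadamard inequality}]\label{lem-hadamard}
For every John frame in $\mathbb R^n$ and every invertible linear map $\Phi$
of $\mathbb R^{n+1}$,
\begin{equation}\label{eq:lifted}
\frac{\theta^{n+1}}b(\det\Phi)^2\le\prod_i\|\Phi(1,u_i)\|^{2\theta\lambda_i}.
\end{equation}
\end{lemma}

\begin{proof}
First let $z_i$ be any unit vectors with weights $\mu_i>0$ satisfying
$\sum_i\mu_iz_iz_i^T=I$, and let $S$ be invertible. Take an orthonormal
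eigenbasis $(f_j)$ of $S^TS$, with eigenvalues $\rho_j>0$. We have
$\sum_j(f_j^Tz_i)^2=1$ and $\sum_i\mu_i(f_j^Tz_i)^2=1$, so concavity of the
logarithm gives
\begin{equation}\label{eq:hadamard}
\sum_i\mu_i\log\|Sz_i\|^2
\ge\sum_i\mu_i\sum_j(f_j^Tz_i)^2\log\rho_j=\log(\det S)^2.
\end{equation}
By \eqref{eq:john}, this applies in $\mathbb R^{n+1}$ to
$z_i=\theta^{-1/2}(\sqrt b,u_i)$ and $\mu_i=\theta\lambda_i$. For
$S=\sqrt\theta\,\Phi\operatorname{diag}(b^{-1/2},I_n)$ we have
$Sz_i=\Phi(1,u_i)$, and $(\det S)^2$ is the left side of \eqref{eq:lifted}.
\end{proof}

\section{Proof of the sharp bound}\label{sec:proof}

The ratio $w(K\cap H)/w(K)$ is affine invariant. We may therefore assume that
$J(K)=B_2^n$ and $H=H_v=\{p:v^Tp\le0\}$ with $\|v\|=1$. We begin with the
example that attains $R_n$, and then prove the upper bound.

\subsection{The extremal simplex}\label{sec:model}

The following example is the one used in \cite{Zhou2026}; its ellipsoid is
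that of the earlier cone example (see \cite{ZZL2026}). Put
\begin{equation}\label{eq:model}
\mathcal E_*=\mathcal E\!\left(-\frac v2,A_*\right),\qquad
A_*=\frac12vv^T+\frac{I-vv^T}{\sqrt{1-b}},\qquad \det A_*=R_n.
\end{equation}
Let $u_0=-v,u_1,\ldots,u_n$ be the unit facet normals of a regular simplex
$\Delta$ circumscribed about $B_2^n$, so that $u_i^Tu_j=-b$ for $i\ne j$.
Then $\sum_iu_i=0$ and $\sum_iu_iu_i^Tu_j=\theta u_j$ for every $j$. With the
weights $1/\theta$ these normals form a John frame, and Lemma~\ref{lem-john}
gives $J(\Delta)=B_2^n$.

On $\mathcal E_*$ we have $-1\le v^Tp\le0$, which accounts for the cut and for
the facet with normal $u_0$. For $i\ge1$ we have $u_i^Tv=b$, and
\eqref{eq:support} gives
\[
\max_{p\in\mathcal E_*}u_i^Tp=-\frac b2+\sqrt{\frac{b^2}4+1+b}=1.
\]
Thus $\mathcal E_*\subseteq\Delta\cap H_v$, and
\begin{equation}\label{eq:attained}
w(\Delta\cap H_v)\ge R_nw(\Delta).
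\end{equation}

\subsection{A quadratic below the exponential}\label{sec:scalar}

The upper bound rests on one scalar estimate.

\begin{lemma}[{scalar bound}]\label{lem-scalar}
For every $\xi\ge0$,
\begin{equation}\label{eq:scalar}
e^{-\theta}(1-\xi)^2+b\xi^2+(1-b)\xi\le e^{\theta(\xi-1)},
\end{equation}
with equality exactly at $\xi=0$ and $\xi=1$.
\end{lemma}

\begin{proof}
With $h=\xi-1\ge-1$, the left side is $1+\theta h+(b+e^{-\theta})h^2$.
By Taylor's formula, the right side is
\[
e^{\theta h}=1+\theta h+\varphi(h)h^2,\qquad
\varphi(h)=\theta^2\int_0^1(1-s)e^{\theta hs}\,ds.
\]
Setting $h=-1$ shows that $\varphi(-1)=b+e^{-\theta}$. The right side of
\eqref{eq:scalar} therefore exceeds the left by
$(\varphi(h)-\varphi(-1))h^2$, and $\varphi$ is strictly increasing.
\end{proof}

\subsection{Ellipsoids through the John center}\label{sec:boundary}

We now combine Lemmas~\ref{lem-hadamard} and~\ref{lem-scalar}.

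\begin{proposition}[{boundary case}]\label{prop-boundary}
Let $J(K)=B_2^n$. If $\mathcal E(c,A)\subseteq K$ has the origin on its
boundary, then $\det A\le R_n$.
\end{proposition}

\begin{proof}
Fix a John frame $(u_i,\lambda_i)$ supporting $K$.

\textbf{Step 1: place the contacts in a paraboloid.} The hypothesis says that
$\|A^{-1}c\|=1$. Choose an orthogonal matrix $O$ with first column $A^{-1}c$.
Then $L=AO$ has first column $c$, and $|\det L|=\det A$. Write
\[
L^Tu_i=(x_i,y_i)\in\mathbb R\times\mathbb R^{n-1},
\]
so that $x_i=u_i^Tc$ and $\|Au_i\|^2=x_i^2+\|y_i\|^2$. By \eqref{eq:support},
containment in $K$ gives $\|Au_i\|\le1-x_i$. On squaring, the terms $x_i^2$
cancel:
\begin{equation}\label{eq:paraboloid}
\|y_i\|^2\le1-2x_i.
\end{equation}

\textbf{Step 2: choose the linear map.} For
$(t,u)\in\mathbb R\times\mathbb R^n$, put $(x,y)=L^Tu$ and
$\xi=(t-2x)/\theta$, and define
\begin{equation}\label{eq:Phi}
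\Phi(t,u)=\left(e^{-\theta/2}(t-\xi),\ \sqrt b\,\xi,\
\sqrt{\frac{1-b}\theta}\,y\right).
\end{equation}
The substitution $(t,x)\mapsto(t-\xi,\xi)$ has determinant $-2/\theta$.
Hence, by \eqref{eq:parameters},
\begin{equation}\label{eq:det}
(\det\Phi)^2
=e^{-\theta}\,b\left(\frac{1-b}\theta\right)^{n-1}\frac4{\theta^2}(\det A)^2
=\frac{b\,e^{-\theta}}{\theta^{n+1}}\left(\frac{\det A}{R_n}\right)^2.
\end{equation}

\textbf{Step 3: bound the lengths and multiply.} At $(t,u)=(1,u_i)$ the value
of $\xi$ is $\xi_i=(1-2x_i)/\theta$, and \eqref{eq:paraboloid} reads
$\|y_i\|^2\le\theta\xi_i$. In particular $\xi_i\ge0$, so
Lemma~\ref{lem-scalar} gives
\begin{equation}\label{eq:lengths}
\|\Phi(1,u_i)\|^2
\le e^{-\theta}(1-\xi_i)^2+b\xi_i^2+(1-b)\xi_i
\le e^{\theta(\xi_i-1)}=e^{-b-2x_i}.
\end{equation}
By \eqref{eq:john}, $b\sum_i\lambda_i=1$ and $\sum_i\lambda_ix_i=0$.
Inserting \eqref{eq:det} and \eqref{eq:lengths} into Lemma~\ref{lem-hadamard}
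yields
\begin{equation}\label{eq:product}
e^{-\theta}\left(\frac{\det A}{R_n}\right)^2
\le\prod_i\|\Phi(1,u_i)\|^{2\theta\lambda_i}
\le\exp\Bigl(-\theta\sum_i\lambda_i(b+2x_i)\Bigr)=e^{-\theta}.
\end{equation}
Thus $\det A\le R_n$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

Convexity reduces the general case to the boundary case.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Let $\mathcal E(c,A)\subseteq K\cap H_v$. The origin is not an interior point
of this ellipsoid, so $\|A^{-1}c\|\ge1$. Also $\det A\le1$, because
$J(K)=B_2^n$. For $0\le s\le1$ put $A_s=(1-s)I+sA$. The ellipsoid
$\mathcal E(sc,A_s)$ lies in $K$, since its points are the convex combinations
$(1-s)z+s(c+Az)$ with $z\in B_2^n$.

The continuous function $s\mapsto\|A_s^{-1}(sc)\|$ vanishes at $0$ and is at
least $1$ at $1$. It therefore equals $1$ at some $s\in(0,1]$, and
Proposition~\ref{prop-boundary} applies to $\mathcal E(sc,A_s)$. Each
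eigenvalue $a$ of $A$ satisfies $a^s\le1-s+sa$, so
\begin{equation}\label{eq:slide}
\det A\le(\det A)^s\le\det A_s\le R_n.
\end{equation}
This proves \eqref{eq:main}, and \eqref{eq:attained} shows that the simplex
attains it.
\end{proof}

The proof is now complete. The next two paragraphs explain the choice of
$\Phi$.

\paragraph{The limit of large dimension.} Lemma~\ref{lem-scalar} and its proof
remain valid for $b=0$, $\theta=1$. Together with \eqref{eq:paraboloid}, this
case shows that the map $Su=(2e^{-1/2}x,y)$ of $\mathbb R^n$ satisfies
\[
\|Su_i\|^2\le\frac4e\,x_i^2+1-2x_i\le e^{-2x_i}.
\]
Applying \eqref{eq:hadamard} to the frame itself gives $4(\det A)^2/e\le1$.
Khachiyan's constant $\sqrt e/2$ thus needs no lift. The extra coordinate
serves to make the estimate exact for finite $n$.

\paragraph{The coefficients.} For the simplex of Section~\ref{sec:model}, we
have $\xi_0=0$, $y_0=0$, and $\xi_i=1$ for $i\ge1$. Moreover
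$y_i^Ty_j=-b\theta/(1-b)$ for distinct $i,j\ge1$. The last two coefficients in
\eqref{eq:Phi} therefore make the $n+1$ vectors $\Phi(1,u_i)$ orthogonal, so
that Hadamard's inequality loses nothing. They also make the two sides of
\eqref{eq:scalar} tangent at $\xi=1$. The first coefficient makes the two
sides meet at $\xi=0$.

\section{Equality}\label{sec:equality}

The same chain of inequalities recovers the classification in
\cite{Zhou2026}. We keep the normalization of Section~\ref{sec:proof} and the
ellipsoid $\mathcal E_*$ from \eqref{eq:model}.

\begin{theorem}[{equality cases}]\label{thm-equality}
Let $n\ge2$ and $J(K)=B_2^n$. Then $w(K\cap H_v)=R_nw(K)$ if and only if
$\mathcal E_*\subseteq K$. In that case $J(K\cap H_v)=\mathcal E_*$, and every
John frame supporting $K$ satisfies $u_i^Tv\in\{-1,b\}$ for all $i$.
\end{theorem}

\begin{proof}
If $\mathcal E_*\subseteq K$, equality follows from Theorem~\ref{thm-sharp},
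because $\mathcal E_*\subseteq H_v$ and $\det A_*=R_n$. Conversely, let
$J(K\cap H_v)=\mathcal E(c,A)$ with $\det A=R_n$, and fix any John frame
supporting $K$.

\textbf{Locate the contacts.} Since $R_n<1$, \eqref{eq:slide} forces $s=1$.
The origin is thus on the boundary of $\mathcal E(c,A)$, and we may use the
notation of Proposition~\ref{prop-boundary}. Equality holds throughout
\eqref{eq:product}, and hence throughout \eqref{eq:lengths} for each $i$.
This means that $\|y_i\|^2=\theta\xi_i$ and $\xi_i\in\{0,1\}$, or equivalently
\begin{equation}\label{eq:tight}
\|y_i\|^2=1-2x_i,\qquad x_i\in\left\{\frac12,-\frac b2\right\}.
\end{equation}

\textbf{Identify the ellipsoid.} Let $c,\ell_2,\ldots,\ell_n$ be the columns
of $L$. From \eqref{eq:john} and \eqref{eq:tight},
\[
\|c\|^2-\frac14
=\sum_i\lambda_i\left(x_i-\frac12\right)\left(x_i+\frac b2\right)=0,
\qquad
\sum_{j=2}^n\|\ell_j\|^2=\sum_i\lambda_i\|y_i\|^2=n.
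\]
The classical Hadamard inequality and AM--GM now give
\[
R_n=|\det L|\le\|c\|\prod_{j=2}^n\|\ell_j\|
\le\frac12\left(\frac n{n-1}\right)^{(n-1)/2}=R_n.
\]
So the columns are orthogonal and $\|\ell_j\|=(1-b)^{-1/2}$ for all $j\ge2$.
They are therefore semiaxes of $\mathcal E(c,A)=c+LB_2^n$, and the outer unit
normal of this ellipsoid at the origin is $-2c$. As the ellipsoid lies in
$H_v$, that normal is $v$. Hence $\mathcal E(c,A)=\mathcal E_*$, and
$u_i^Tv=-2x_i\in\{-1,b\}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The factor $R_n$ follows from John's identities, concavity of the logarithm,
and the monotonicity of a Taylor remainder of the exponential. One computation
covers every $n\ge2$, so Theorem~\ref{thm-sharp} does not require the division
into three cases noted in the conclusion of \cite{Zhou2026}. That paper also
proves a quantitative determinant bound for its certificate and derives
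stability estimates from it. Those further results are not needed for
Theorems~\ref{thm-sharp} and~\ref{thm-equality}, and we have not reproved
them.

\section*{Use of AI-assisted tools}
The argument and the text were produced by an AI language model. The proofs
have not been checked in a proof assistant.

\end{document}
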